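# Runtime bounds from ticked sized types: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avanzini and Dal Lago bound the running time of a higher-order program by threading a clock through it and giving the result a sized type. We give a short, self-contained proof of their bound. It reads the typing as a monotone interpretation of the original program, and uses neither subject reduction nor a simulation. We also show that their main theorem is false as printed: a divergent program with two equations receives the bound 1. Under their hypotheses alone, we prove the bound on every input on which the program returns a value. With a simple extra condition on the declared clock indices, we prove it on all inputs.

## 1. Introduction

### Known results

Sized types are due to Hughes, Pareto and Sabry [2]. Avanzini and Dal Lago [1] extend them with higher-rank index polymorphism. They combine them with a *ticking* transformation $P\mapsto\hat P$, following Danner, Licata and Ramyaa [3]. Their main result [1, Theorem 5, §7.2] says that if $\hat P$ is well-typed, then the output clock index of its main function bounds the runtime complexity of $P$. All references to [1] are to the arXiv report.

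Their argument, the only one I know for this theorem, has three parts:

1. subject reduction for the type system (Lemmas 1–8 and Theorem 1);
2. a simulation between $P$ and $\hat P$, through a back-translation of intermediate terms (Lemma 12 and Theorem 4);
3. the assertion, made without proof, that the clock index also bounds the clock of a term that is not in normal form.

Kavvos, Morehouse, Licata and Danner [4] and Kop and Vale [5] prove related bounds. Their hypotheses concern extracted recurrences and cost–size interpretations, respectively, rather than typings of $\hat P$.

### What is new

**A simpler proof.** All three parts are replaced by one inequality about terms of the original program:
$$t\to t'\quad\Longrightarrow\quad ⟦t'⟧\oplus1\le⟦t⟧ .$$
It holds because clock differences telescope along the body of a ticked equation. The proof never runs $\hat P$ and never transforms a typing derivation. It occupies Section 3 and uses no result from [1] or elsewhere.

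**A correction.** The third part of the argument in [1] is false, and so is the theorem as printed (Section 4). The literal statement therefore cannot be proved. A run returns a value, diverges, or gets stuck. In the first case I prove the stated bound under the stated hypotheses. In each of the other two cases I give a counterexample. I also give a condition on the declared types that restores the full conclusion, including termination.

### Borrowed ideas

Bounding reduction length by a monotone interpretation is classical [6]. Hofmann and Moser [7] derive interpretations from first-order amortised typings. An application operator that adds costs appears in [3, 5]. Applying sets of arrows comes from filter models [8], and the order on sets is Smyth's [9].

## 2. Setting and statement

This section recalls the definitions of [1].

### Programs

Source terms are simply typed and pair-free: $t::=x\mid s\mid t\,t$. A symbol $s$ is a function $f$ or a constructor $K$, and has an arity $\mathrm{ar}(s)$. We write $B$ for any base type. A fully applied constructor has base type, but may have functional arguments.

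A program $P$ consists of left-linear, non-overlapping equations $f\,p_1\cdots p_{\mathrm{ar}(f)}=r$. Patterns are built from variables and fully applied constructors, and the variables of $r$ occur on the left.

*Values* are the terms $K\,v_1\cdots v_n$ with $n\le\mathrm{ar}(K)$ and $f\,v_1\cdots v_n$ with $n<\mathrm{ar}(f)$, where the $v_m$ are values. A reduction step replaces any subterm $l\theta$ by $r\theta$, where $l=r$ is an equation and $\theta$ maps variables to values.

*Data constructors* have only base-type arguments. *Data values* are the base-type values built from them, and $|v|$ counts the constructors of $v$. For a first-order function $\mathsf{main}$ of arity $k$, the runtime complexity $\mathrm{rc}_P(\vec n)$ is the supremum of the lengths of reductions from $\mathsf{main}\,v_1\cdots v_k$, over data values with $|v_m|\le n_m$.

### Ticking

Add pairs, and a base type $C$ of clocks with constructors $\mathsf Z:C$ and $\mathsf T:C\to C$. Put
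$$\langle B\rangle=B,\qquad\langle\sigma\to\sigma'\rangle=\langle\sigma\rangle\to C\to\langle\sigma'\rangle\times C.$$
For $s:\sigma_1\to\dots\to\sigma_n\to\sigma$ and $0\le n\le\mathrm{ar}(s)$, the program $\hat P$ has a function
$$s_n:\langle\sigma_1\rangle\to\dots\to\langle\sigma_n\rangle\to C\to\langle\sigma\rangle\times C.$$
For $K$ of arity $n$ it also has a constructor $\hat K:\langle\sigma_1\rangle\to\dots\to\langle\sigma_n\rangle\to B$. Write $\hat f=f_{\mathrm{ar}(f)}$, and extend hats symbol by symbol to patterns and left-hand sides.

The *auxiliary equations* of $\hat P$ are
$$s_n\,x_1\cdots x_n\,z=(s_n^+\,x_1\cdots x_n,\ z),$$
where $s_n^+=s_{n+1}$ for $n<\mathrm{ar}(s)$, and $K_{\mathrm{ar}(K)}^+=\hat K$.

For an equation $l=r$ of $P$, list the non-variable subterm occurrences of $r$ in post-order as $u_1,\dots,u_N$. Give each occurrence $u$ a fresh variable $y_u$, and put $y_x=x$ for variables. The *ticked equation* is
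$$\hat l\,z_0=\mathsf{let}\ (y_{u_1},z_1)=e_1\,z_0\ \mathsf{in}\ \cdots\ \mathsf{let}\ (y_{u_N},z_N)=e_N\,z_{N-1}\ \mathsf{in}\ (y_r,\mathsf T\,z_N).$$
Here $e_m=s_0$ if $u_m$ is the symbol $s$, and $e_m=y_{u'}\,y_{u''}$ if $u_m=u'\,u''$. This is the continuation-passing definition of [1], unfolded.

### Sized types

Index terms $a,b$ are built from variables $i,j$ and index symbols, including $0$, successor and $+$. A fixed interpretation reads the symbols as weakly monotone functions on $\mathbb N$, these three in the usual way. Write $\alpha(a)$ for the value of $a$ under an assignment $\alpha$. Write $a\preceq b$ if $\alpha(a)\le\alpha(b)$ for all $\alpha$.

Monotypes and types are
$$\tau::=B_a\mid C_a\mid\tau\times\tau\mid\rho\to\tau,\qquad\rho::=\forall\vec i.\,\tau,$$
where $\vec i$ may be empty, and is empty unless $\tau$ is an arrow. An *instance* of $\forall\vec i.\tau$ is a monotype $\tau\{\vec a/\vec i\}$.

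Subtyping $\sqsubseteq$ compares indices by $\preceq$. It is covariant in products and results, and contravariant in parameters. For quantifiers the rule is:

- **(∀)** $\rho\sqsubseteq\forall\vec i.\tau$ if some instance $\tau'$ of $\rho$ satisfies $\tau'\sqsubseteq\tau$, and $\vec i$ is not free in $\rho$.

A variable or symbol has every instance of its type, and pairs are typed componentwise. The remaining typing rules are:

- **(App)** If $\Gamma\vdash t:(\forall\vec i.\tau_1)\to\tau$ and $\Gamma\vdash u:\tau_2$ with $\tau_2\sqsubseteq\tau_1$, and $\vec i$ is not free in the types of the free variables of $u$, then $\Gamma\vdash t\,u:\tau$.
- **(Let)** If $\Gamma\vdash t:\tau_1\times\tau_2$ and $\Gamma,y:\forall\vec i.\tau_1,z:\tau_2\vdash u:\tau$, and $\vec i$ is not free in $\Gamma$ or $\tau_2$, then $\Gamma\vdash\mathsf{let}\ (y,z)=t\ \mathsf{in}\ u:\tau$.

When (App) passes a *variable* $x$ to a parameter of type $\rho$, its premises give $\Gamma(x)\sqsubseteq\rho$ by (∀). In the right-hand sides of $\hat P$, every argument is a variable.

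Two rules differ from the print of [1]. There, (Let) does not generalise, and (∀) instantiates the supertype instead of the subtype. Section 5 explains my choice and deduces the theorem for the printed rules too.

### Well-typed programs

Every symbol of $\hat P$ has a closed, *canonical* declared type. Indexed base types are canonical, and so are products of canonical monotypes. An arrow $\rho\to\tau$ is canonical if:

- $\tau$ is canonical, and no free variable of $\rho$ occurs negatively in $\tau$; and
- $\rho$ is a base type indexed by a variable, or a canonical arrow quantified over at least its negative variables.

Thus, in a declared type $\forall\vec i.\,\rho_1\to\dots\to\rho_n\to\tau_0$, a base-type parameter is indexed by a variable that occurs in no other parameter and only positively in $\tau_0$.

The *footprint* $(\Gamma,\tau)$ of $h\,p_1\cdots p_n$ is computed as follows. Take a copy $\rho_1\to\dots\to\rho_n\to\tau_0$ of the declared type of $h$, with fresh index variables.

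- If $p_m$ is a variable, put $p_m:\rho_m$ in $\Gamma$.
- Otherwise $\rho_m=B_{i_m}$, and $p_m$ has a footprint $(\Gamma_m,B_{a_m})$. Put $\Gamma_m$ in $\Gamma$.

The type $\tau$ is $\tau_0$ with each such $i_m$ replaced by $a_m$. An equation is *well-typed* if its right-hand side has a subtype of $\tau$ in context $\Gamma$, where $(\Gamma,\tau)$ is the footprint of its left-hand side.

### The theorem

The hypothesis of [1, Theorem 5] is the following.

> **(H)** All equations of $\hat P$ are well-typed. Data constructors have *additive* types $\forall\vec i.\,B_{i_1}\to\dots\to B_{i_n}\to B_{i_1+\dots+i_n+1}$, and likewise $\mathsf T:\forall j.\,C_j\to C_{j+1}$. Finally,
> $$\mathsf{main}_k:\forall\vec i\,j.\ B_{i_1}\to\dots\to B_{i_k}\to C_j\to B_a\times C_b .$$

Let $R(\vec n)$ be the value of $b$ at $\vec i=\vec n$ and $j=0$. The claim in [1] is that (H) implies $\mathrm{rc}_P\le R$.

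Call a type $C_j\to\tau\times C_b$ *forward* if $j\preceq b$ and, when $\tau=\rho\to\kappa$, the type $\kappa$ is forward too. The declarations are *forward* if, for each function $f$, the type of $\hat f$ after its $\mathrm{ar}(f)$ parameters is forward.

When the equations of $f$ have base type, this is the single inequality $j\preceq b$. It has the same form as the constraints that type inference in [1] already generates. All clock indices reported in [1, §8.3] satisfy it.

**Theorem.** Assume (H), and let $v_1,\dots,v_k$ be data values with $|v_m|\le n_m$. Every reduction from $\mathsf{main}\,\vec v$ has length at most $R(\vec n)$, provided that either

- **(a)** $\mathsf{main}\,\vec v$ reduces to a value, or
- **(b)** the declarations are forward.

In particular, $\mathrm{rc}_P\le R$ in case (b). By (a), for a program that never gets stuck, the claim of [1] holds if and only if the program terminates on all data inputs.

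## 3. Proof

We read $C_a\to\tau\times C_b$ as "result $\tau$, at the integer cost $b-a$". We read a quantified type as the set of its numerical instances.

### 3.1 The interpretation

For subsets of a preorder, write $X\le Y$ if every element of $Y$ lies above some element of $X$. This is again a preorder. We identify elements with singletons, so $w\in X$ implies $X\le w$.

For each source type $\sigma$, define preorders
$$V_B=\mathbb N,\qquad V_{\sigma\to\sigma'}=\{S\Rightarrow w:\ \emptyset\ne S\subseteq V_\sigma,\ w\in W_{\sigma'}\},\qquad W_\sigma=V_\sigma\times\mathbb Z.$$
Here $S\Rightarrow w$ is a formal pair, and $(S\Rightarrow w)\le(S'\Rightarrow w')$ means $S'\le S$ and $w\le w'$. The set $W_\sigma$ has the product order, and its second component is the *cost*. We identify $A\in V_\sigma$ with $(A,0)$. We write $w\oplus c$ for $w$ with $c$ added to its cost, and likewise for sets.

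For $X\subseteq W_{\sigma\to\sigma'}$ and $Y\subseteq W_\sigma$, put
$$X\cdot Y=\{\,w\oplus(c+d):\ c,d\in\mathbb Z,\ \ (S\Rightarrow w)\oplus c\in X,\ \ Y\le S\oplus d\,\}.$$

**Lemma 1.** Application is monotone, and $(X\oplus c)\cdot(Y\oplus d)=(X\cdot Y)\oplus(c+d)$.

*Proof.* The equation is immediate. Let $X\le X'$ and $Y\le Y'$. Take $w'\oplus(c'+d)\in X'\cdot Y'$, with $(S'\Rightarrow w')\oplus c'\in X'$ and $Y'\le S'\oplus d$. Then $X$ contains some $(S\Rightarrow w)\oplus c$ with $S'\le S$, $w\le w'$ and $c\le c'$. Since $Y\le Y'\le S'\oplus d\le S\oplus d$, the set $X\cdot Y$ contains $w\oplus(c+d)\le w'\oplus(c'+d)$. ∎

Interpret sized types as follows. In the second clause, $\rho$ is not a clock type.
$$\begin{aligned}
⟦B_a⟧_\alpha&=\alpha(a),\\
⟦\rho\to\tau⟧_\alpha&=\bigl(⟦\rho⟧_\alpha\Rightarrow⟦\tau⟧_\alpha\bigr),\\
⟦C_a\to\tau\times C_b⟧_\alpha&=⟦\tau⟧_\alpha\oplus(\alpha(b)-\alpha(a)),\\
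⟦\forall\vec i.\tau⟧_\alpha&=\{⟦\tau⟧_{\alpha'}:\ \alpha'\text{ agrees with }\alpha\text{ outside }\vec i\,\}.
\end{aligned}$$
These clauses cover the types of all $s_n$ and $\hat K$. They also cover every sized type over a simple type $\langle\sigma\rangle$, and such a type denotes a nonempty subset of $V_\sigma$.

**Lemma 2.**

1. $⟦\rho⟧_\alpha$ depends only on the free variables of $\rho$, and $⟦\rho\{\vec a/\vec i\}⟧_\alpha=⟦\rho⟧_{\alpha[\vec i\mapsto\alpha(\vec a)]}$. Hence $⟦\tau⟧_\alpha\in⟦\rho⟧_\alpha$ for each instance $\tau$ of $\rho$.
2. $⟦\rho⟧_\alpha$ is monotone in variables that occur only positively, and antitone in those that occur only negatively.
3. If $\rho\sqsubseteq\rho'$, then $⟦\rho⟧_\alpha\le⟦\rho'⟧_\alpha$.

*Proof.* Parts 1 and 2 are inductions on the type. For part 2, index terms are monotone, and the order is reversed exactly to the left of $\Rightarrow$ and in the subtracted index $a$.

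Part 3 is an induction on the derivation, ignoring uses of (∀) with no quantifier. Base types and ordinary arrows are immediate. If $C_a\to\tau\times C_b\sqsubseteq C_{a'}\to\tau'\times C_{b'}$, then $\tau\sqsubseteq\tau'$, $a'\preceq a$ and $b\preceq b'$, so $\alpha(b)-\alpha(a)\le\alpha(b')-\alpha(a')$. In rule (∀), every $\alpha'$ that agrees with $\alpha$ outside $\vec i$ satisfies $⟦\rho⟧_\alpha=⟦\rho⟧_{\alpha'}\ni⟦\tau'⟧_{\alpha'}\le⟦\tau⟧_{\alpha'}$. ∎

Let $D(h)$ be the interpretation of the closed declared type of $h$. Interpret closed *source* terms by
$$⟦s⟧=D(\hat s),\qquad⟦t\,u⟧=⟦t⟧\cdot⟦u⟧.$$
If $n\le\mathrm{ar}(s)$ and $\hat s:\forall\vec i.\,\rho_1\to\dots\to\rho_n\to\tau_0$, unfolding the definitions gives
$$⟦s\,t_1\cdots t_n⟧=\bigl\{⟦\tau_0⟧_\beta\oplus(d_1+\dots+d_n):\ ⟦t_m⟧\le⟦\rho_m⟧_\beta\oplus d_m\text{ for all }m\bigr\},\tag{1}$$
where $\beta$ ranges over assignments and the $d_m$ over $\mathbb Z$.

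### 3.2 Values and matching

**Lemma 3.** Let $v$ be a value of type $\sigma$. If $(A,c)\in⟦v⟧$, then $c\ge0$ and $A\in⟦v⟧$. Consequently, if $⟦v⟧\le S\oplus d$ with $\emptyset\ne S\subseteq V_\sigma$, then $d\ge0$ and $⟦v⟧\le S$.

*Proof.* The second claim follows from the first, applied below each element of $S\oplus d$. For the first, use induction on $v=s\,v_1\cdots v_n$ and take an element of (1). As $v$ is a value, $\tau_0$ does not begin with a clock parameter, so $⟦\tau_0⟧_\beta$ has cost $0$. By the second claim for $v_m$, each $d_m$ is nonnegative and can be replaced by $0$. ∎

**Lemma 4.** Let $q=s\,p_1\cdots p_n$ be a left-hand side or a constructor pattern, and let $(\Gamma,\tau)$ be the footprint of $\hat q$. Let $\theta$ map variables to values, and let $w\in⟦q\theta⟧$. Then some $\alpha$ satisfies
$$⟦\tau⟧_\alpha\le w,\qquad ⟦x\theta⟧\le⟦\Gamma(x)⟧_\alpha\quad\text{for all variables }x\text{ of }q.$$

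*Proof.* Use induction on $q$, in the notation of the definition of footprints. By (1) and Lemma 3, there is $\beta$ with $⟦\tau_0⟧_\beta\le w$ and $⟦p_m\theta⟧\le⟦\rho_m⟧_\beta$ for all $m$.

If $p_m$ is not a variable, this says that some element of $⟦p_m\theta⟧$ is below $\beta(i_m)$. Induction gives $\alpha_m$ that satisfies the claim for the variables of $p_m$ and has $\alpha_m(a_m)\le\beta(i_m)$.

The fresh copies use disjoint index variables, so $\beta$ and the $\alpha_m$ combine into one assignment $\alpha$. It satisfies the claim for all variables of $q$. By Lemma 2(1), $⟦\tau⟧_\alpha$ is $⟦\tau_0⟧_\beta$ with each $i_m$ lowered to $\alpha_m(a_m)$. These variables occur only positively in $\tau_0$, so $⟦\tau⟧_\alpha\le⟦\tau_0⟧_\beta\le w$. ∎

### 3.3 Each step costs one

**Lemma 5.** If $t\to t'$, then $⟦t'⟧\oplus1\le⟦t⟧$.

*Proof.* **Auxiliary equations.** Consider the auxiliary equation for
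$$s_n:\forall\vec i.\,\rho_1\to\dots\to\rho_n\to C_j\to\tau\times C_b.$$
Since it is well-typed, $j\preceq b$, and $s_n^+$ has an instance $\rho_1'\to\dots\to\rho_n'\to\tau'$ with $\rho_m\sqsubseteq\rho_m'$ and $\tau'\sqsubseteq\tau$. For every $\alpha$, Lemma 2 gives $⟦\rho_m⟧_\alpha\le⟦\rho'_m⟧_\alpha$ and $⟦\tau'⟧_\alpha\le⟦C_j\to\tau\times C_b⟧_\alpha$. Hence $D(s_n^+)\le D(s_n)$. Chaining these inequalities yields
$$⟦s⟧\le D(s_0).\tag{2}$$

**The redex.** By Lemma 1, it suffices to treat $t=l\theta$ and $t'=r\theta$. Fix $w\in⟦l\theta⟧$. Let $(\Gamma,\ C_j\to\tau\times C_b)$ be the footprint of $\hat l$, and take $\alpha$ from Lemma 4.

Fix a typing derivation for the ticked equation. Extend $\Gamma$ by $z_0:C_j$ and by the types of the let-bound variables. Let $c_m$ be the value under $\alpha$ of the index of $z_m$, and put
$$Y_u=⟦\Gamma(y_u)⟧_\alpha,\qquad\delta_m=c_m-c_{m-1}.$$

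**One let.** Put $X_m=⟦s⟧$ if $u_m=s$, and $X_m=Y_{u'}\cdot Y_{u''}$ if $u_m=u'\,u''$. We claim that
$$X_m\le Y_{u_m}\oplus\delta_m.\tag{3}$$
The derivation gives $e_m$ a type $\kappa=C_a\to\tau'\times C_{a'}$, where
$$\Gamma(z_{m-1})\sqsubseteq C_a,\qquad\Gamma(z_m)=C_{a'},\qquad\Gamma(y_{u_m})=\forall\vec i.\tau'.$$
Let $\alpha'$ agree with $\alpha$ outside $\vec i$. By the side condition of (Let), the two assignments agree on $a'$ and on the types of all earlier variables.

We have $X_m\le⟦\kappa⟧_{\alpha'}$. For a symbol, this follows from (2), because $\kappa$ is an instance of the type of $s_0$. For an application, $\Gamma(y_{u'})$ has an instance $\rho\to\kappa$ with $\Gamma(y_{u''})\sqsubseteq\rho$. So $Y_{u'}$ contains $⟦\rho⟧_{\alpha'}\Rightarrow⟦\kappa⟧_{\alpha'}$ and $Y_{u''}\le⟦\rho⟧_{\alpha'}$, whence $⟦\kappa⟧_{\alpha'}\in X_m$.

Since $\alpha'(a)\ge c_{m-1}$ and $\alpha'(a')=c_m$, we also have $⟦\kappa⟧_{\alpha'}\le⟦\tau'⟧_{\alpha'}\oplus\delta_m$. Letting $\alpha'$ vary proves (3).

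**Telescoping.** For every subterm occurrence $u$ of $r$,
$$⟦u\theta⟧\le Y_u\oplus\sum\{\delta_m:\ u_m\text{ is }u\text{ or lies inside }u\},$$
with one summand for each such $m$. This follows by induction on $u$. For variables it is the choice of $\alpha$. For symbols it is (3). For applications it is Lemma 1 followed by (3). At $u=r$, the sum is $c_N-c_0=c_N-\alpha(j)$.

The final pair $(y_r,\mathsf T\,z_N)$ has a subtype of $\tau\times C_b$. So $Y_r\le⟦\tau⟧_\alpha$ and $c_N+1\le\alpha(b)$. Therefore
$$⟦r\theta⟧\oplus1\ \le\ ⟦\tau⟧_\alpha\oplus(\alpha(b)-\alpha(j))\ =\ ⟦C_j\to\tau\times C_b⟧_\alpha\ \le\ w.\qquad∎$$

### 3.4 Proof of the theorem

Additivity and (1) give $|v|\in⟦v⟧$ for every data value $v$, by induction. Hence $⟦v_m⟧\le n_m$. Apply (1) with $\beta(i_m)=n_m$, $\beta(j)=0$ and all $d_m=0$. It shows that $⟦\mathsf{main}\,\vec v⟧$ has an element of cost $R(\vec n)$. By Lemma 5,
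$$\mathsf{main}\,\vec v\to^\ell t\quad\Longrightarrow\quad⟦t⟧\text{ has an element of cost at most }R(\vec n)-\ell.\tag{4}$$

**(a)** If $t$ is a value, this cost is nonnegative by Lemma 3, so $\ell\le R(\vec n)$.

No other reduction from $\mathsf{main}\,\vec v$ is longer, by the usual diamond argument. Proper subterms of a redex are values, so distinct redexes are disjoint. Each redex has one contractum, because equations do not overlap. Two different steps from a term can therefore be joined in one step each. By induction on $\ell$, if $u$ reaches a value in $\ell$ steps and $u\to u'$, then $u'$ reaches it in $\ell-1$ steps.

**(b)** Call $(A,c)$ *nonnegative* if $c\ge0$ and, when $A=(S\Rightarrow w)$, the element $w$ is nonnegative too. Forwardness makes every element of each $⟦f⟧$ nonnegative. For constructors this is automatic.

Suppose all elements of $X$ and $Y$ are nonnegative, and take $w\oplus(c+d)\in X\cdot Y$. Then $w$ is nonnegative and $c\ge0$. Also $d\ge0$, since $Y\le S\oplus d$ and $S\neq\emptyset$. By induction, every element of every $⟦t⟧$ is nonnegative. Now (4) gives $\ell\le R(\vec n)$. ∎

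## 4. The unconditional statement is false

Take one base type with one constant $\mathsf U$, and the program
$$\mathsf g\ \mathsf U=\mathsf U,\qquad\mathsf{main}\ x=\mathsf g\,(\mathsf{main}\ x).$$
It is first-order, its patterns are exhaustive, and $\mathsf{main}\ \mathsf U$ diverges. So $\mathrm{rc}_P(1)=\infty$.

Use multiplication as an index symbol, and put
$$G(i,j)=B_i\to C_j\to B_i\times C_{i\cdot(j+1)},\qquad M(i,j)=B_i\to C_j\to B_0\times C_{j+1}.$$
Give the constructors their additive types, so that $\hat{\mathsf U}:B_1$. Declare
$$\begin{aligned}
\mathsf U_0&:\forall j.\ C_j\to B_1\times C_j,\\
\mathsf g_0&:\forall ijj'.\ C_{j'}\to G(i,j)\times C_{j'},&\mathsf g_1&:\forall ij.\ G(i,j),\\
\mathsf{main}_0&:\forall ijj'.\ C_{j'}\to M(i,j)\times C_{j'},&\mathsf{main}_1&:\forall ij.\ M(i,j).
\end{aligned}$$
These types are closed and canonical. In each of the three auxiliary equations, the right-hand side has exactly the required type.

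The ticked equation for $\mathsf g$ is
$$\mathsf g_1\,\hat{\mathsf U}\,z_0=\mathsf{let}\ (y,z_1)=\mathsf U_0\,z_0\ \mathsf{in}\ (y,\mathsf T\,z_1).$$
Its body has type $B_1\times C_{j+1}$, a subtype of the required $B_1\times C_{1\cdot(j+1)}$.

In context $x:B_i,\ z_0:C_j$, the body of $\mathsf{main}_1\,x\,z_0$ is typed as follows.

| Line | Type |
|---|---|
| $(y_1,z_1)=\mathsf g_0\,z_0$ | $G(0,j+1)\times C_j$ |
| $(y_2,z_2)=\mathsf{main}_0\,z_1$ | $M(i,j)\times C_j$ |
| $(y_3,z_3)=y_2\,x\,z_2$ | $B_0\times C_{j+1}$ |
| $(y_4,z_4)=y_1\,y_3\,z_3$ | $B_0\times C_{0\cdot(j+2)}$ |
| $(y_4,\mathsf T\,z_4)$ | $B_0\times C_{0\cdot(j+2)+1}\ \sqsubseteq\ B_0\times C_{j+1}$ |

So (H) holds with $R=1$, although $\mathrm{rc}_P(1)=\infty$. The derivations use neither (∀) nor generalisation, so they are valid for the printed rules of [1].

The cause is that no value has type $B_0$. On arguments of that type, $\mathsf g_1$ may claim to reset the clock. In our interpretation this is a negative cost, and it pays for the recursion forever.

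The bound also fails for finite runs that get stuck. Add a unary constructor $\mathsf{Succ}$ with its additive type. Declare $\mathsf{Succ}_1:\forall ij.\,B_i\to C_j\to B_{i+1}\times C_j$, and obtain $\mathsf{Succ}_0$ from it as $\mathsf g_0$ is obtained from $\mathsf g_1$. Change the second equation to
$$\mathsf{main}\,(\mathsf{Succ}\ x)=\mathsf g\,(\mathsf{main}\ x).$$
The same table types it, so again $R=1$. But $\mathsf{main}\,(\mathsf{Succ}^n\,\mathsf U)$ takes $n$ steps before getting stuck.

## 5. The rules as printed

The theorem also holds if $\hat P$ is typed with the printed rules of [1]. With their non-generalising (Let), a run from $\mathsf{main}$ can never pass a function as an argument, as we now show. This is why Section 2 lets (Let) generalise: the theorem then covers programs that do pass functions.

Call a symbol *first-order* if its simple type is $B\to\dots\to B$. Suppose $\hat P$ is well-typed with the printed rules, and let $l=r$ be an equation in which $l$ contains only first-order symbols. Then all its variables have base type, and $r$ has a first-order type.

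Suppose $r$ contains an application $u'\,u''$ with $u''$ of function type. The head of $u'$ is a symbol $s$. So the type $\rho\to\kappa$ of $y_{u'}$ occurs in result position in an instance of the declared type of $s_0$. By canonicity,
$$\rho=\forall\vec i.\,(\rho'\to C_j\to\cdots)\quad\text{with }j\in\vec i.$$
The variable $y_{u''}$ is let-bound, so it has a monotype $\rho''\to C_a\to\cdots$. Rule (App) requires $j\preceq a$ with $j$ not occurring in $a$. This is impossible.

Arguments of product type are excluded outright by canonicity. So every argument in $r$ has base type. Each symbol occurrence in $r$ is the head of $r$ or of an argument, and is therefore first-order.

It follows that only first-order symbols occur in reducts of $\mathsf{main}\,\vec v$. Delete all other symbols, and all equations whose left-hand sides mention them. This preserves the reductions from $\mathsf{main}\,\vec v$, hypothesis (H) and forwardness. The remaining typing derivations never compare quantified types, so they are valid in the system of Section 2, and the theorem applies.
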